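\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remk}[thm]{Remark}

\newcommand{\DG}{\mathcal{DG}_k^\bullet}
\newcommand{\Gk}{\mathcal{G}_k}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[String Operations from One Associative Law]
{Algebraic String Operations\\ from One Associative Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof, signs included, of the
theorem of Tradler and Zeinalian that directed ribbon graphs act on
the cyclic Hochschild complex of a V$_k$-algebra. Composing graphs,
expanding a vertex, and acting on cochains are three cases of a
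single product, whose associativity is an identity between
permutations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Planar trees label natural operations on the Hochschild complex of
an A$_\infty$-algebra; see \cite{KS}. String topology \cite{CS}
leads one to expect that graphs of any genus will act once the
algebra carries a form of Poincar\'e duality. Tradler and Zeinalian
made this precise in \cite{TZ}. They introduced V$_k$-algebras, for
$1\leq k\leq\infty$, and a PROP $\DG$ of directed ribbon graphs.
Their main result, \cite[Theorem 4.3]{TZ}, assigns to each graph an
operation on the cyclic Hochschild complex $CC^\bullet(A)$ of a
V$_k$-algebra $A$, in a way compatible with degrees, differentials
and compositions. Up to conventions, V$_\infty$-algebras are now
known as pre-Calabi--Yau algebras.

Two kinds of argument are available. The direct one is sketched in
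\cite{TZ}: one attaches hairs to a graph, applies the Hochschild
differential at all inputs and outputs, and sorts the resulting
terms. Kontsevich, Takeda and Vlassopoulos \cite{KTV} prove the
analogous theorem for Hochschild chains, and describe their proof as
equivalent to this one in finite dimensions. The second argument is
due to Merkulov \cite{M}, who treats a closely related properad of
graphs without directed cycles. He lets ribbon graphs act on the
larger complex of higher Hochschild cochains, following the
representation theorem \cite[Theorem 4.2.2]{MW}. He then applies
Willwacher's twisting functor \cite{W} and passes to a sub-properad
of a quotient.

Our proof starts from the observation that the arguments of a
cochain form a graph too, namely a graph $\omega$ without edges. Let
$X*Y$ be the set of all ways to attach the vertices of $Y$ along the
faces of $X$, and let $\varepsilon$ be the graph with one edge and
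two vertices. Then $\gamma_1*\gamma_2$ indexes the composition of
two graphs, $\varepsilon*\gamma$ contains the expansions of a vertex
of $\gamma$, and $\gamma*\omega$ indexes the action of $\gamma$. The
theorem comes from the two equalities
\[
(\gamma_1*\gamma_2)*\omega=\gamma_1*(\gamma_2*\omega),\qquad
(\varepsilon*\gamma)*\omega=\varepsilon*(\gamma*\omega).
\]
In contrast with the direct argument, no terms are sorted by the
positions of their hairs, and no starting points are chosen. One
cancellation remains. It involves neither hairs nor the algebra, and
it contains the only sign that needs checking. In contrast with the
second argument, there is no higher Hochschild complex, Lie bracket,
twisting functor or subquotient, and the representation theorem is
replaced by the first equality above. We use no outside result. All
$k$, all dimensions $d$, and all graphs of \cite{TZ} are covered,
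including those with directed cycles or without inputs.

Several ingredients are borrowed. The operations themselves are
those of \cite{TZ}. The product $*$ underlies the compositions in
\cite{TZ} and \cite{MW}; a description by flags appears in
\cite[section 5]{AZ}. Its associativity is a transposed form of the
fact that deletions and contractions of ribbon graphs commute, which
is the source of the coproducts in \cite{KMT}. Formula
\eqref{D-formula} below has the shape of the twisted differentials
of \cite{W} and \cite{M}. Hochschild chains are also described by
graphs in the work of Costello \cite{C} and of Wahl and Westerland
\cite{WW} on Calabi--Yau algebras. Our contribution is the reduction
of the theorem to one associative law, proved in a few lines.

The paper is arranged as follows. In section \ref{product section}
we define $*$ and prove that it is associative. Section \ref{algebra
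section} restates the definitions of V$_k$-algebras and cyclic
cochains in terms of cyclic words. The theorem is proved in section
\ref{action section}. Section \ref{variations section} adapts the
proof to the other sign convention in odd dimensions, and to
structure maps of infinite rank.

\section{A product of ribbon graphs}\label{product section}

\subsection{Cyclic words}

A \emph{system} on a finite set $H$ is a finite family $\sigma$ of
cyclic words in which every element of $H$ occurs exactly once.
Empty words are allowed. Thus, a system is a permutation of $H$,
sending each letter to the next one, together with a finite set of
empty words.

We need two operations. For a permutation $\tau$ of $H$, the system
$\sigma\tau$ consists of the permutation $h\mapsto\sigma(\tau h)$
and the empty words of $\sigma$. For $K\subset H$, the system
$\sigma|K$ is obtained by erasing the letters outside $K$. A word
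that loses all its letters is kept as an empty word, so the words of
$\sigma|K$ correspond to those of $\sigma$. Clearly
$(\sigma|K)|L=\sigma|L$ for $L\subset K$.

\begin{lemm}\label{erase}
If $\tau$ fixes every letter outside $K$, then
\[ (\sigma\tau)|K=(\sigma|K)\tau. \]
\end{lemm}
\begin{proof}
The permutations $\sigma\tau$ and $\sigma$ agree outside $K$. Hence
both sides send $h\in K$ to the first of $\sigma\tau h,\sigma^2\tau
h,\dots$ that lies in $K$. For the same reason, the empty words on
both sides come from the words of $\sigma$ that do not meet $K$.
\end{proof}

\subsection{The product and its associativity}

A \emph{graph} $X$ is a finite set of \emph{flags}, also denoted by
$X$, with a system $\sigma_X$ and an involution $\iota_X$. Each flag
is outgoing or incoming. Each orbit of $\iota_X$ is either an
\emph{edge} $e=\{e^-,e^+\}$, with $e^-$ outgoing and $e^+$ incoming,
or a single incoming flag, called a \emph{hair}. The words of
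$\sigma_X$ are the \emph{vertices}, and the words of
$\sigma_X\iota_X$ are the \emph{faces}. The faces are the boundary
circles of the thickened graph; in particular, an isolated vertex is
also a face. The \emph{type} of a word is its number of outgoing
flags.

Suppose that $\sigma$ arises by inserting new letters into the
vertices of $X$, so that $\sigma|X=\sigma_X$. Let $\iota_X$ fix the
new letters. Lemma \ref{erase} gives
$(\sigma\iota_X)|X=\sigma_X\iota_X$. Thus $\sigma\iota_X$ has one
word for each face of $X$, and this word lists the new letters in
the order in which they are met along that face.

\begin{defn}\label{product}
Let $X$ and $Y$ be disjoint graphs, with a given matching between
the faces of $X$ and the vertices of $Y$. Then $X*Y$ is the set of
graphs $(X\sqcup Y,\sigma,\iota_X\iota_Y)$ such that
\[
\sigma|X=\sigma_X,\qquad (\sigma\iota_X)|Y=\sigma_Y .
\]
The second equation is required word by word: along each face of $X$
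one reads the matching vertex of $Y$.
\end{defn}

The elements of $X*Y$ are graphs on a fixed set of flags, not
isomorphism classes. Their vertices correspond to those of $X$.
Their faces correspond to those of $Y$, because
$(\sigma\iota_X\iota_Y)|Y=\sigma_Y\iota_Y$ by Lemma \ref{erase}. We
also allow the faces of $X$ to be matched with only some vertices of
$Y$. In that case, we first add to $X$ an isolated vertex for each
remaining vertex of $Y$, which is then carried along unchanged.

\begin{prop}\label{assoc}
Match the faces of $X$ with the vertices of $Y$, and the faces of
$Y$ with the vertices of $Z$. Then $(X*Y)*Z=X*(Y*Z)$. More
precisely,
\[
\bigsqcup_{G\in X*Y}G*Z\;=\bigsqcup_{G'\in Y*Z}X*G' .
\]
\end{prop}
\begin{proof}
Let $\sigma$ be a system on $X\sqcup Y\sqcup Z$ with
$\sigma|X=\sigma_X$. We show that it occurs at most once on each
side, and that it does occur exactly when
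\begin{equation}\label{levels}
(\sigma\iota_X)|Y=\sigma_Y\qquad\text{and}\qquad
(\sigma\iota_X\iota_Y)|Z=\sigma_Z .
\end{equation}

On the left, $G$ is forced to have $\sigma_G=\sigma|(X\sqcup Y)$.
The condition $G\in X*Y$ reads $(\sigma_G\iota_X)|Y=\sigma_Y$, which
is the first equation by Lemma \ref{erase}. The condition $\sigma\in
G*Z$ is the second equation.

On the right, $\sigma\in X*G'$ means that
$\sigma_{G'}=(\sigma\iota_X)|(Y\sqcup Z)$. The condition $G'\in Y*Z$
consists of $\sigma_{G'}|Y=\sigma_Y$, which is the first equation,
and $(\sigma_{G'}\iota_Y)|Z=\sigma_Z$, which is the second by Lemma
\ref{erase}.

The matchings agree as well. On both sides, a word of
$\sigma\iota_X$ is matched through the face of $X$ to which it
restricts, and a word of $\sigma\iota_X\iota_Y$ through the face of
$Y$ to which it restricts. If the latter word has no letter in $Y$,
then it is a word of $\sigma\iota_X$, and its face is the isolated
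vertex of $Y$ given by the first equation in \eqref{levels}.
\end{proof}

\subsection{Expansions}\label{expansion section}

Let $\varepsilon$ be the graph with one edge $e$ and the two
vertices $(e^-)$ and $(e^+)$. It has a single face. For a cyclic
word $u$, the set $\varepsilon*u$ consists of the pairs of vertices
\begin{equation}\label{split}
u'=(e^-P),\qquad u''=(e^+Q),
\end{equation}
where $P$ and $Q$ are linear words, possibly empty, with $(PQ)=u$.
Indeed, the word read along the face is $(e^-Q\,e^+P)$.

Such a pair is an \emph{expansion} of $u$ if it preserves the number
of vertices of type $0$. That is, if $u$ has an outgoing flag, then
$Q$ must contain one. If $u$ has type $0$, then every pair
\eqref{split} is an expansion, with $u'$ of type $1$ and $u''$ of
type $0$. If $u$ has type $n\geq1$, then the types of $u'$ and $u''$
are positive and add up to $n+1$.

\section{V$_k$-algebras and cyclic cochains}\label{algebra section}

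\subsection{Tensors indexed by flags}

Let $A$ be a graded vector space over a field of characteristic
zero. Let $W$ be a copy of $A$ with elements $\bar a$ of degree
$|a|+1$. For a finite set $H$ of flags, with outgoing part $H^-$ and
incoming part $H^+$, put
\[
T(H)=A^{\otimes H^-}\otimes\big(W^{\otimes H^+}\big)^* .
\]
The factors are indexed by the flags, and different orderings are
identified by the Koszul rule. Tensors on disjoint sets of flags
have an associative product $T(H)\otimes T(H')\to T(H\sqcup H')$.

For an edge $e\subset H$, let $p_e:T(H)\to T(H\setminus e)$ apply
the map $a\mapsto-\bar a$ to the factor $e^-$ and substitute the
result into the argument $e^+$. This operator has degree $1$. By the
Koszul rule,
\begin{equation}\label{koszul}
xy=(-1)^{|x||y|}yx,\qquad p_ep_g=-p_gp_e,\qquad p_e(xy)=p_e(x)\,y,
\end{equation}
where in the last formula both flags of $e$ belong to $x$.

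\subsection{V$_k$-algebras}

Fix $d\in\mathbb Z$ and $1\leq k\leq\infty$. A cyclic word $u$ of
type $n\geq1$ is given the degree $|u|=n(2-d)+d-4$, and an edge is
given the degree $1$. An expansion of such a word satisfies
$|e|+|u'|+|u''|=|u|-1$.

\begin{defn}\label{Vk}
A \emph{V$_k$-algebra} structure of dimension $d$ on $A$ assigns to
every cyclic word $u$ of type $1\leq n\leq k$ a tensor $v_u\in T(u)$
of degree $|u|$. The assignment is compatible with renaming the
flags, vanishes on words with a single letter, and satisfies
\begin{equation}\label{boundary}
\sum_{\text{expansions of }u}p_e(v_{u'}v_{u''})=0
\end{equation}
for every such $u$.
\end{defn}

This restates \cite[Definition 3.1]{TZ}. Cutting $u$ open in front
of an outgoing flag turns $v_u$ into the tensor called
$v_{i_1,\dots,i_n}$ there. Compatibility with renaming is the
symmetry condition, and \eqref{boundary} is the boundary condition.
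The words of type $1$ give the A$_\infty$-structure
$\mu_m:W^{\otimes m}\to W$, including the differential $\mu_1$ of
$A$.

\subsection{Cyclic cochains}

An \emph{$r$-list} is a graph $\omega=(\omega_1,\dots,\omega_r)$
with $r$ numbered nonempty vertices and no edges. All its flags are
hairs. Let $C_r$ be the graded space of assignments $\omega\mapsto
f_\omega\in T(\omega)$, defined on $r$-lists and compatible with
renaming. Rotating a word is one way of renaming, so
$C_1=CC^\bullet(A)$ is the cyclic Hochschild complex. In general,
\[
C_r=\prod_{m_1,\dots,m_r\geq1}
\Big(\big(W^{\otimes m_1}\otimes\cdots\otimes W^{\otimes m_r}\big)^*
\Big)^{\mathbb Z_{m_1}\times\cdots\times\mathbb Z_{m_r}}
\]
is its completed $r$-th tensor power; see Remark \ref{reading}.

The Hochschild differential applies a map $\mu_m$ to consecutive
arguments in one of the words, in all possible ways. In our
notation,
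\begin{equation}\label{delta}
(\delta f)_\omega=-\sum_{j=1}^r\ \sum_{\text{expansions of }\omega_j}
p_e\big(v_{u'}\,f_{(\omega_1,\dots,u'',\dots,\omega_r)}\big),
\end{equation}
where $u''$ takes the place of $\omega_j$. The minus sign undoes the
one in $p_e$.

\section{The action of $\DG$}\label{action section}

\subsection{Directed graphs}\label{graph section}

We recall the definitions from \cite[section 4.2]{TZ}. Let $\gamma$
be a graph without hairs. Its vertices of type $0$ are its
\emph{inputs}, its other vertices are \emph{internal}, and its faces
are its \emph{outputs}. Regard the edges and the internal vertices
as graded commuting symbols. An \emph{orientation} $\Or$ is a
product of all these symbols, with a sign. Its degree is denoted by
$|\gamma|$.

\begin{defn}
The space $\Gk(r,s)$ is spanned by isomorphism classes of oriented
graphs without hairs, with $r$ numbered inputs, $s$ numbered
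outputs, and all vertices of type at most $k$, subject to
$(\gamma,-\Or)=-(\gamma,\Or)$. A graph is \emph{permitted} if each
vertex of type $1$ has two or more incoming flags. The permitted
graphs span the subspace $\DG(r,s)$.
\end{defn}

For $\gamma_1\in\Gk(r,s)$ and $\gamma_2\in\Gk(s,t)$, match the
outputs of $\gamma_1$ with the inputs of $\gamma_2$, and put
\[
\gamma_1\circ\gamma_2=\sum_{G\in\gamma_1*\gamma_2}(G,\Or_1\Or_2).
\]
Only incoming flags are added to the vertices of $\gamma_1$. Hence
types do not change, and $\DG$ is closed under composition.

An expansion of $\gamma$ replaces one vertex $u$ by an expansion of
$u$. It is an element of $\varepsilon*\gamma$, with the face of
$\varepsilon$ matched to $u$. If $u$ is internal and $\Or=u\,\Or'$,
then its orientation is $e\,u'u''\Or'$. If $u$ is an input, then its
orientation is $e\,u'\Or$. For a permitted graph $\gamma$, the
differential $D\gamma$ is the sum of its permitted expansions.

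We need two more pieces of notation. Let $R\gamma\in\Gk(r,s)$ be the
sum of all expansions at internal vertices, permitted or not. Let
$\alpha_r\in\Gk(r,r)$ be the sum of the $r$ expansions of the graph
with $r$ isolated vertices. Each of its terms is a copy of
$\varepsilon$ together with $r-1$ isolated vertices, and has degree
$-1$.

\begin{lemm}\label{D-lemma}
For every permitted graph $\gamma$ with $r$ inputs and $s$ outputs,
\begin{equation}\label{D-formula}
D\gamma=R\gamma+\alpha_r\circ\gamma-(-1)^{|\gamma|}\gamma\circ\alpha_s .
\end{equation}
\end{lemm}
\begin{proof}
The sum of all expansions of $\gamma$ is
$R\gamma+\alpha_r\circ\gamma$. An expansion \eqref{split} is not
permitted exactly when $P$ is empty, or $P$ is a single incoming
flag $g^+$, or $Q$ is a single outgoing flag $g^-$. Since $\gamma$
is permitted, no two of these happen at once.

The expansions with $P$ empty insert $e^+$ into $\gamma$ at every
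possible place. Their orientation is $e\,u'\Or=(-1)^{|\gamma|}\Or\,
e\,u'$, so their sum is $(-1)^{|\gamma|}\gamma\circ\alpha_s$.

The others come in pairs, one pair for each edge $g$ of $\gamma$. If
$g$ runs from $a$ to $b$, possibly with $a=b$, then the cases
$P=g^+$ and $Q=g^-$ give
\[
a\xrightarrow{\ g\ }w\xrightarrow{\ e\ }b
\qquad\text{and}\qquad
a\xrightarrow{\ e\ }w\xrightarrow{\ g\ }b .
\]
The new bivalent vertex $w$ has degree $-2$, so both orientations
are $e\,w\,\Or$. The two graphs are the same subdivision of
$\gamma$, with the odd symbols $e$ and $g$ exchanged. Hence they
cancel.
\end{proof}

\subsection{Operations on the cyclic Hochschild complex}

Let $A$ be a V$_k$-algebra, $(\gamma,\Or)$ a graph in $\Gk(r,s)$,
and $f\in C_r$. For an $s$-list $\omega$, an element $G$ of
$\gamma*\omega$ is the graph $\gamma$ with the hairs of $\omega_j$
placed along its $j$-th output, for each $j$. The inputs of $G$,
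taken by themselves, form an $r$-list $\inp(G)$. None of them is
empty, since an isolated vertex of $\gamma$ is a face and receives
hairs.

We let the orientation act as an operator. Write $\Or$ so that every
edge stands to the left of its internal endpoints. Replace each edge
$e$ by $p_e$, and each internal vertex by left multiplication with
$v_u$, where $u$ is the corresponding vertex of $G$, hairs included.
Call the composite $\Or^G$. By \eqref{koszul}, moving all the $p_e$
to the left and reordering produces the same signs as it does for
the symbols. So $\Or^G$ does not depend on how $\Or$ was written.
Define
\begin{equation}\label{rho}
\big(\rho(\gamma)f\big)_\omega=
\sum_{G\in\gamma*\omega}\Or^G\big(f_{\inp(G)}\big)\ \in\ T(\omega).
\end{equation}
The sum is finite and compatible with renaming. Therefore
$\rho(\gamma)f$ lies in $C_s$, and $\rho$ is well defined on
$\Gk(r,s)$. This is the operation of \cite[section 4.3]{TZ}, where
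hairs are added in all ways, edges are contracted, and the hairs are
read along the outputs. The cyclic symmetrization performed there is
the sum over rotations of each $\omega_j$, which \eqref{rho} already
contains.

\begin{thm}[Tradler--Zeinalian]\label{main}
Let $1\leq k\leq\infty$, and let $A$ be a V$_k$-algebra of any
dimension $d$. The maps $\rho:\DG(r,s)\to\Hom(C_r,C_s)$ have the
following properties.
\begin{enumerate}
\item[(i)] $\rho(\gamma)$ has degree $|\gamma|$.
\item[(ii)] $\rho(\gamma_1\circ\gamma_2)=
(-1)^{|\gamma_1||\gamma_2|}\rho(\gamma_2)\rho(\gamma_1)$.
\item[(iii)] $\rho(D\gamma)=
\delta\rho(\gamma)-(-1)^{|\gamma|}\rho(\gamma)\delta$.
\end{enumerate}
Moreover, $\rho$ commutes with renumbering inputs and outputs, sends
an isolated vertex to the identity, and sends disjoint unions to
tensor products.
\end{thm}

The sign in (ii) is the Koszul sign for reversing the order, since
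graphs are composed from left to right.

\begin{proof}
Property (i) and the last sentence can be read off from \eqref{rho}
and \eqref{koszul}.

We prove (ii) for all graphs in $\Gk$, permitted or not. No edge of
$\gamma_1$ ends at an internal vertex of $\gamma_2$, so the operator
of $\Or_2\Or_1$ is that of $\Or_1$ followed by that of $\Or_2$.
Using \eqref{rho} twice, and then Proposition \ref{assoc}, we get
\begin{align*}
\big(\rho(\gamma_2)\rho(\gamma_1)f\big)_\omega
&=\sum_{G_2\in\gamma_2*\omega}\ \sum_{G_1\in\gamma_1*\inp(G_2)}
  \Or_2^{G_2}\,\Or_1^{G_1}\big(f_{\inp(G_1)}\big)\\
&=\sum_{G\in\gamma_1*(\gamma_2*\omega)}
  (\Or_2\Or_1)^G\big(f_{\inp(G)}\big)\\
&=(-1)^{|\gamma_1||\gamma_2|}\sum_{G\in(\gamma_1*\gamma_2)*\omega}
  (\Or_1\Or_2)^G\big(f_{\inp(G)}\big).
\end{align*}
The last sum is $(\rho(\gamma_1\circ\gamma_2)f)_\omega$.

Next, we show that $\rho(R\gamma)=0$. Fix an internal vertex $u$ of
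$\gamma$, match it with the face of $\varepsilon$, and write
$\Or=u\,\Or'$. The contribution of $u$ to $(\rho(R\gamma)f)_\omega$
is a sum over those elements of
\[
(\varepsilon*\gamma)*\omega=\varepsilon*(\gamma*\omega)
\]
in which $u''$ has an outgoing flag. Hairs are incoming, so they do
not affect this condition. We may therefore first choose
$G\in\gamma*\omega$, and then expand its vertex $u$, hairs included.
The orientation is $e\,u'u''\Or'=\pm\Or'e\,u'u''$, and the sign
$(-1)^{(|u|-1)|\Or'|}$ is the same for all expansions. The terms
with a given $G$ thus add up to
\[
\pm(\Or')^G\Big(\Big(\sum_{\text{expansions of }u}
p_e(v_{u'}v_{u''})\Big)\,f_{\inp(G)}\Big),
\]
which is zero by \eqref{boundary}.

Finally, \eqref{delta} says that $\rho(\alpha_r)=-\delta$ on $C_r$.
Applying $\rho$ to \eqref{D-formula} and using (ii), we obtain
\[
\rho(D\gamma)=(-1)^{|\gamma|}\rho(\gamma)\rho(\alpha_r)
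-\rho(\alpha_s)\rho(\gamma)
=\delta\rho(\gamma)-(-1)^{|\gamma|}\rho(\gamma)\delta .\qedhere
\]
\end{proof}

\begin{exam}
Let $\beta$ have the inputs $(e^+)$ and $(g^+)$, the internal vertex
$u=(e^-g^-)$, and the orientation $e\,g\,u$. Its only face is
$(e^-e^+g^-g^+)$. Thus $\beta*\omega$ is the set of ways to write
$\omega=(P_1P_2P_3P_4)$, and
\[
\big(\rho(\beta)(f\otimes f')\big)_\omega=
\sum p_ep_g\big(v_{(e^-P_2\,g^-P_4)}\,f_{(e^+P_1)}\,f'_{(g^+P_3)}\big).
\]
This is the bracket of \cite[section 4.5]{TZ}. Since $\beta$ has no
permitted expansion, it is a chain map of degree $2-d$.
\end{exam}

\begin{remk}\label{reading}
We have made explicit two points that are implicit in the statement
of \cite[Theorem 4.3]{TZ}.
\begin{enumerate}
\item The tensor powers of $CC^\bullet(A)$ have to be completed,
even if $\dim A<\infty$. For example, take $d=0$, let $A$ have a
basis $a,b$ in degrees $0,-1$, and let $v_{0,0}=a\otimes a$ be the
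only nonzero structure tensor. Any antisymmetric matrix $(c_{ij})$
gives a cyclic cochain with $f(\bar a,\bar b^{\,i},\bar a,\bar
b^{\,j})=c_{ij}$. Consider a vertex of type $2$ whose two edges end
at a single input. It sends $f$ to a cochain with the values $\pm
ij\,c_{ij}$ on $(\bar b^{\,i};\bar b^{\,j})$, and this matrix may
have infinite rank.

\item The degree of an operation is the degree $|\gamma|$ of the
orientation. In \cite{TZ}, graphs are also graded by valences: a
nonempty input with $m$ flags counts $m-1$, and a vertex of type
$n\geq1$ with $m$ incoming flags counts $2n+m-4$. (The constant is
printed there as $-2$, but the description of the graphs of degree
zero requires $-4$.) Suppose $\gamma$ has $r'$ nonempty inputs, $V$
internal vertices and $E$ edges. Then this count is $3E-4V-r'$, and
$|\gamma|$ exceeds it by $r'+d(V-E)$. This shift is unchanged by
$D$.
\end{enumerate}
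\end{remk}

\section{Two variations}\label{variations section}

\subsection{Signs in odd dimensions}

Theorem \ref{main} was proved with the signs of \cite{TZ} for every
$d$. When $d$ is odd, another convention is preferable. One reason
is that the co-inner product of an odd dimensional manifold is
antisymmetric; see \cite{PT}. Another is that, for $d$ odd and
$k\geq3$, the rules of section \ref{graph section} do not give
$D^2=0$. To see this, join a vertex of type $3$ to three inputs. A
term of $D^2$ has two bivalent vertices $u_1,u_2$ of type $2$,
joined by new edges $e_1,e_2$ to a vertex of type $1$. It arises
twice, with the factors $e_1u_1$ and $e_2u_2$ in opposite orders.
These factors have degree $1-d$, so the two copies cancel only when
$d$ is even.

The remedy is the sign convention used for pre-Calabi--Yau algebras,
as in \cite{M}. For odd $d$, put $W$ in place of $A$ at the outgoing
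flags of $T(H)$, and let $p_e$ be minus the evaluation. Edges then
have degree $0$, and a vertex of type $n$ has the odd degree
$n(3-d)+d-4$. All other definitions are kept.

\begin{prop}
For odd $d$, Theorem \ref{main} also holds with this convention.
\end{prop}
\begin{proof}
The operators $p_e$ and $v_u$ still commute as their symbols do, and
an expansion still lowers the degree by $1$. The individual parities
were used only in the last paragraph of the proof of Lemma
\ref{D-lemma}. There, with $\Or=a\,\Or'$, the two orientations are
now $e\,w\,\Or$ and $e\,a\,w\,\Or'=-e\,w\,\Or$. Exchanging $e$ and
$g$ gives no sign, so the two graphs cancel again.
\end{proof}

\subsection{Structure maps of infinite rank}

As in \cite[Definition 3.1]{TZ}, we took the $v_u$ to be tensors, so
that they can be contracted along any graph. When $\dim A=\infty$,
one may wish to allow arbitrary maps $v_u:W^{\otimes u^+}\to
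A^{\otimes u^-}$, as is done in \cite{KTV} and \cite{M}. The terms
of \eqref{boundary} are then compositions of maps. Traces are no
longer available, so directed cycles have to be excluded.

\begin{prop}
For such structure maps, Theorem \ref{main} holds for the graphs
without directed cycles.
\end{prop}
\begin{proof}
These graphs include the terms of $\alpha_r$. They are closed under
expansion, since a directed cycle survives the collapse of the new
edge. They are closed under composition, since no edge of a graph in
$\gamma_1*\gamma_2$ leads from a vertex of $\gamma_1$ to an internal
vertex of $\gamma_2$. Define $\Or^G(f_{\inp(G)})$ by composing the
maps along $G$, with the same Koszul signs. The proof of Theorem
\ref{main} evaluates this expression in stages in only two ways: by
treating the part $G_1$ first, or by first composing $v_{u'}$ with
$v_{u''}$ along $e$. Collapsing that part of the graph creates no
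directed cycle in either case. Both steps are therefore instances of
the associativity of composition of maps, and the proof applies
unchanged.
\end{proof}

\end{document}
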